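\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Nbc}{N^{\text{bc}}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Hierarchical Fractal Weyl Laws and Their Logarithmic Semiclassical Limit in Open Maps with Partial Barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Partial transport barriers are expected to split the fractal Weyl law into a hierarchy of power laws. We prove these laws for baker maps with a tree of partial barriers, quantized with random unitary blocks on small phase-space cells. For each region we obtain the exponent, the prefactor and the distribution of decay rates, with an explicit error. For a fixed map with infinitely many barriers we prove that the number of long-lived resonances is almost surely of order $h^{-1}(\ln h^{-1})^{-\beta}$, where $\beta$ is the exponent of the algebraic classical decay. The expected semiclassical scaling $h^{-1}$ thus acquires a logarithmic factor.
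\end{abstract}

\maketitle

Weyl's law assigns one eigenstate of a closed system to each Planck cell of phase space~\cite{Weyl}. In an open chaotic system, long-lived resonances should be supported only by the cells on the chaotic saddle, the set of orbits trapped for all times. For a two-dimensional map with effective Planck constant $h$ and a saddle of dimension $\delta$, this suggests the fractal Weyl law~\cite{Sjo,LSZ,ST}
\begin{equation}
\cN\sim h^{-\delta/2}.
\end{equation}
Upper bounds of this order, and refinements of them, are theorems~\cite{NSZ,DJ,Cun}. Lower bounds are much harder. The classic solvable case is the Walsh-quantized baker map~\cite{NZ}.

Typical systems are not uniformly chaotic. Partial barriers divide their chaotic component into regions $A_j$, make the survival probability decay algebraically~\cite{MMP,HCM,MO}, and give the saddle an effective dimension $\delta_j$ in each region~\cite{Motter}. K\"orber, Michler, B\"acker, and Ketzmerick~\cite{KMBK} proposed one law $\cN_j\sim h^{-\delta_j/2}$ per region. They supported it by a cell-counting argument and by numerics with fitted prefactors, and they expected the scaling $h^{-1}$ as $h\to0$. The localization of resonance states at a barrier was later described by conditionally invariant measures~\cite{KBK}. Other Weyl laws for mixed systems~\cite{KS,Ishii} also rest on heuristics and numerics. To our knowledge, no two-sided bound has been proved for a hierarchy of partial barriers.

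In this Letter we prove such bounds for baker maps quantized with random blocks on cells of $d$ states. For a finite tree of barriers, the mean number of resonances of region $A_j$ with decay rate below $\Gamma$ obeys
\begin{equation}\label{eq:main}
\cN_j(\Gamma)\simeq W_j\,\xi_j(\Gamma),\qquad
W_j=dA_j\,(dh)^{-\delta_j/2},\qquad
\xi_j(\Gamma)=1-\frac{e^{\gamma_j}-1}{e^{\Gamma}-1},
\end{equation}
with $\xi_j=0$ for $\Gamma\le\gamma_j$. Here $A_j$ also denotes the area of the region, and $\gamma_j$ is the classical rate of leaving it. The error is given in Eq.~\eqref{eq:law}. For large $d$ it is small throughout the fractal range in which the classical box count follows $\delta_j$. Outside this range, and for arbitrary fluxes, $\cN_j$ is determined by a variational principle. For a fixed map with infinitely many barriers and any fixed $d\ge1$, the total number satisfies, almost surely as $h\to0$,
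\begin{equation}\label{eq:log}
\cN(\Gamma)\asymp h^{-1}(\ln h^{-1})^{-\beta}.
\end{equation}
The symbol $\asymp$ means that the ratio stays between two positive constants, and $\beta$ is the classical decay exponent.

The profile $\xi_j$ is that of truncated unitary matrices~\cite{ZS}. For a single chaotic region it was proposed in Ref.~\cite{ST}, together with the heuristic that $h\cN$ is the survival probability at the Ehrenfest time. Equation~\eqref{eq:log} proves this heuristic, up to constants, for an infinite hierarchy.

\medskip
\textit{Classical properties:}
Our finite hierarchies generalize the partial-barrier baker map of Ref.~\cite{KBK}. Each region is a union of unit squares, and each square is cut into $D\ge2$ vertical strips. The map stretches a strip by $D$ horizontally, compresses it by $D$ vertically, and places it as a horizontal strip in some square. Every square of $A_i$ sends $DQ_{ij}$ strips to $A_j$ and receives equally many from it. Thus $A_iQ_{ij}=A_jQ_{ji}$ is the flux between the two regions. The regions linked by a nonzero flux form a tree. Its root is the absorbing region $A_\star$, whose only neighbor is $A_0$. We assume $Q_j\equiv Q_{jj}>0$.

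The regions visited by an orbit form a reversible Markov chain. Let $S_j(t)$ be the probability to avoid $A_\star$ for $t$ steps when starting in $A_j$, with $S_\star=0$. A square \emph{cell} of side $\varepsilon=D^{-t}$, $t\ge1$, determines the regions visited at times $-t,\dots,t$, which we call its \emph{word} $w$. The cells with word $w$ have total area $\mu(w)=A_{w_{-t}}\prod_iQ_{w_iw_{i+1}}$. They lie on the saddle exactly if $w$ avoids $\star$. By reversibility, the box count of the saddle in $A_j$ is
\begin{equation}\label{eq:box}
\Nbc_j=\varepsilon^{-2}A_jS_j(t)^2=A_j\,\varepsilon^{-\delta_j}(1+\kappa_j)^2,
\end{equation}
where
\[
\gamma_j=-\ln Q_j,\qquad \delta_j=2-\frac{2\gamma_j}{\ln D},\qquad \kappa_j=S_j(t)Q_j^{-t}-1\ge0 .
\]
The factor $A_j\varepsilon^{-\delta_j}$ counts the \emph{pure} cells, those with word $j^{2t+1}$. Hence $\delta_j$ is the effective dimension as long as $\kappa_j\ll1$.

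This range is easy to estimate. Let $r_j$ be the probability that an orbit starting in $A_j$ ever steps away from the root before absorption. Otherwise it crosses $A_j$ and each region $A_i$ between $A_j$ and the root once, written $i\prec j$, with independent geometric dwell times $\tau_j$ and $\tau_i$. Suppose $Q_i<Q_j$ for all $i\prec j$. Since $\text{Prob}(\tau_j>m)\le Q_j^m$ for all integers $m$, and $\av{Q_j^{-\tau_i}}=(1-Q_i)/(Q_j-Q_i)$, we get
\begin{equation}\label{eq:kappa}
1+\kappa_j\le\prod_{i\prec j}\frac{1-Q_i}{Q_j-Q_i}+r_j\,e^{\gamma_jt}.
\end{equation}
If rates and fluxes decrease strongly with depth, the power law therefore persists while $\varepsilon^{2-\delta_j}=e^{-2\gamma_jt}$ falls from one to about $r_j^2$.

\medskip
\textit{Hierarchical resonance states:}
The cells group into columns of $D$ vertically adjacent cells, and each column is mapped onto a row of $D$ horizontally adjacent cells. We call such a pair a \emph{vertex} $v$. The cells of the column are its incoming edges and those of the row its outgoing edges. Each cell carries $d$ states, so that $\varepsilon^2=dh$. The propagator $U$ maps the $n=Dd$ states of each column to those of its row by an independent Haar unitary $\sigma_v$. This is a variant of the randomized baker map~\cite{CK} in which the cells shrink with $h$. For $d=1$ it is a quantum graph of the kind studied in Ref.~\cite{PZK}.

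The open map is $U_{\text{open}}=PUP$, where $P$ removes the absorbing region. Its eigenvalues have squared moduli $e^{-\gamma^{(k)}}$, and $\cN(\Gamma)$ counts those with $\gamma^{(k)}<\Gamma$, for $\Gamma>0$. Thus $\cN$ is the left derivative of the convex function $F(\Gamma)=\sum_k(\Gamma-\gamma^{(k)})_+$, where $x_+=\max(x,0)$.

To resolve the count in phase space, give each cell $c$ a real gain $\Gamma_c$ and define
\begin{equation}
R=\av{\ln|\Delta|^2},\qquad \Delta=\det(1-ZU).
\end{equation}
Here $Z=e^{\Gamma_c/2}$ on cell $c$, except that $Z=0$ on the absorbing region. The law of $U$ is unchanged if its rows are multiplied by phases. Jensen's formula then gives $R(\Gamma)=\av{F(\Gamma)}$ for a uniform gain $\Gamma$. As a torus average of the logarithm of a polynomial, $R$ is convex in the gains, and its slope in each $\Gamma_c$ lies in $[0,d]$. With $1_j$ the indicator of $A_j$, we define
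\begin{equation}\label{eq:Nj}
\cN_j(\Gamma)=\lim_{s\downarrow0}\frac{R(\Gamma)-R(\Gamma-s1_j)}{s}.
\end{equation}
This counts resonances by their response to a weak absorption $s$ in $A_j$. Let $P_j$ project on $A_j$. In first-order perturbation theory a resonance contributes its left-right weight~\cite{ECS}, $\text{Re}\,\av{\psi_L|P_j|\psi_R}/\av{\psi_L|\psi_R}$. The weights of one resonance in all regions add up to one.

Reference~\cite{KMBK} instead classifies states by their intensity in $A_j$. To connect the two notions, let $\psi_k$ be an orthonormal Schur basis~\cite{KS} of the right resonance states with $\gamma^{(k)}<\Gamma$. For $\tau\le t$ we have
\begin{equation}\label{eq:loc}
\sum_k\|(1-P_j)\psi_k\|^2\le\Gamma\tau\,\cN(\Gamma)+h^{-1}\sum_{i\ne j}A_iS_i(\tau).
\end{equation}
Indeed, $(U_{\text{open}}^\dagger)^\tau U_{\text{open}}^\tau$ is the projector on the cells that survive $\tau$ steps, and $\|U_{\text{open}}^\tau\psi_k\|^2\ge e^{-\Gamma\tau}$. Each $\psi_k$ thus has weight at most $\Gamma\tau$ on the other cells, as in Ref.~\cite{KNPS}. By orthonormality, the total weight on the surviving cells outside $A_j$ is at most their number of states.

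\medskip
\textit{Counting principle:}
A \emph{flow} is a set of occupations $x_c\in[0,1]$, zero in the absorbing region, such that the incoming and outgoing cells of each vertex have the same mean $x_v$. A flow is a superposition of cycles, so it lives on the $\Nbc=\sum_j\Nbc_j$ cells of the saddle. With $H(x)=-x\ln x-(1-x)\ln(1-x)$, let
\begin{equation}\label{eq:Psi}
\Psi=\max_{\text{flows}}\Big\{d\sum_c\big[\Gamma_cx_c+H(x_c)\big]-n\sum_vH(x_v)\Big\}.
\end{equation}
This has the form of a Bethe free energy~\cite{Von}. Its entropy terms equal $-d\sum_cK(x_c\|x_v)$, where $v$ is the vertex that $c$ leaves and $K$ is the jointly convex binary relative entropy. We claim that for all gains and all $d$
\begin{equation}\label{eq:principle}
-5\cE\le R-\Psi\le2\cE,\qquad \cE=\Nbc\ln(n+1).
\end{equation}

We use a standard fact about an $f\times f$ minor of a Haar unitary of size $m$. Its squared modulus is distributed as a product of independent $\text{Beta}(i,m-f)$ variables, $i=1,\dots,f$. This product has mean $\binom mf^{-1}$ and mean logarithm $-L(m,f)$, where $L(m,f)=\sum_{i=1}^f\sum_{l=1}^{m-f}(i+l-1)^{-1}$. Moreover,
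\begin{equation}\label{eq:L}
mH(f/m)-\ln(m+1)\le\ln\tbinom mf\le L(m,f)\le mH(f/m).
\end{equation}
The first inequality is the usual binomial estimate and the second is Jensen's. The third follows from convexity by comparing the double sum with $\int_0^f\!\int_0^{m-f}(u+u')^{-1}du'\,du=mH(f/m)$.

For the upper bound, expand $\Delta$ in principal minors of $U$, as is customary for quantum graphs~\cite{BHJ}. A minor containing $f_c$ states of cell $c$ contributes only if $f/d$ is a flow. Up to a sign it is then a product of minors of the $\sigma_v$, of sizes $f_v=nx_v$. In particular, $R$ depends only on the gains on the saddle. Different minors are orthogonal by phase invariance, so
\begin{equation}
\av{|\Delta|^2}=\sum_f\prod_ce^{\Gamma_cf_c}\binom d{f_c}\prod_v\binom n{f_v}^{-1}.
\end{equation}
There are at most $(d+1)^{\Nbc}$ terms, and each involves at most $\Nbc$ vertices with $f_v\neq0$. Equation~\eqref{eq:L} gives $R\le\ln\av{|\Delta|^2}\le\Psi+2\cE$.

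For the lower bound we use a theorem of Dedieu and Shub~\cite{DS}. Let $M$ be an invertible $d\times d$ matrix, $u$ a Haar unitary, and $V$ a uniformly random $d\times f$ isometry. The $f$ eigenvalues $\lambda_i$ of $uM$ of largest modulus then obey
\[
\Big\langle\sum_{i\le f}\ln|\lambda_i|^2\Big\rangle\ge\av{\ln\det V^\dagger M^\dagger MV}.
\]
We deduce that for any $d\times d$ matrices $X,Y$, any $z>0$, a coordinate projector $\Pi$ of rank $f$, and independent Haar unitaries $u,u'$,
\begin{equation}\label{eq:split}
\av{\ln|\det(X-zuY)|^2}\ge f\ln z^2+L(d,f)+\av{\ln|\det[(1-\Pi)u'X-\Pi uY]|^2}.
\end{equation}
Both sides are plurisubharmonic in $(X,Y)$, so it suffices to treat invertible matrices. Put $M=YX^{-1}$ and cancel $\ln|\det X|^2$. By Jensen's formula the left side becomes $\av{\sum_i(\ln|z\lambda_i|^2)_+}$, which is at least $f\ln z^2+\av{\ln\det V^\dagger M^\dagger MV}$. The last determinant in Eq.~\eqref{eq:split} becomes an $f\times f$ minor of $uMu'^\dagger$. Let $V$ be the corresponding columns of $u'^\dagger$. The polar decomposition of $MV$ and the average over $u$ show that this term equals $\av{\ln\det V^\dagger M^\dagger MV}-L(d,f)$. This proves Eq.~\eqref{eq:split}.

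Now let $f_c$ be integers such that $f/d$ is a flow. Multiplying $U$ from the left by $u=\bigoplus_cu_c$, with independent Haar blocks $u_c$, does not change its law. Fix all rows of $1-ZuU$ except those of one cell $c$. Then $\Delta$ is a constant times $\det(X-e^{\Gamma_c/2}u_cY)$. Here $X$ and $Y$ are the rows $c$ of the identity and of $U$, restricted to the kernel of the other rows; if those rows are dependent, the constant is zero. Equation~\eqref{eq:split} lets us replace the rows $c$ by those of $(1-\Pi)u'-\Pi uU$, where $\Pi$ has rank $f_c$ in cell $c$. Absorbing cells have $f_c=0$ and cost nothing. We do this for one cell after another. What remains is a principal minor of $uUu'^\dagger$, a matrix with the same law as $U$. Therefore
\begin{equation}\label{eq:lower}
R\ge\sum_c\big[\Gamma_cf_c+L(d,f_c)\big]-\sum_vL(n,f_v).
\end{equation}

It remains to round. By the integrality of network flows, the maximizer $dx$ is a convex combination of integer flows with $|f_c-dx_c|<1$. One of them has a gain term at least as large. Since $|H(a)-H(b)|\le H(|a-b|)$, rounding changes the entropy terms by at most $2+\ln d+\ln n$ per saddle cell. Equation~\eqref{eq:L} costs a further $\ln(d+1)$ per cell. The total is at most $5\cE$, which proves Eq.~\eqref{eq:principle}.

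Let $x^\pm$ be maximizers for the gains $\Gamma\pm s1_j$, with $s>0$. Convexity of $R$ bounds $\cN_j$ by the backward and forward difference quotients. Using $x^\pm$ as trial flows at gain $\Gamma$, we find
\begin{equation}\label{eq:sandwich}
d\sum_{c\subset A_j}x^-_c-\frac{7\cE}{s}\le\cN_j(\Gamma)\le d\sum_{c\subset A_j}x^+_c+\frac{7\cE}{s}.
\end{equation}
Thus, as $d\to\infty$ at fixed $t$, $\cN_j/d$ tends to the total occupation of $A_j$ in the maximizing flow, whenever that number is unique. This holds for arbitrary fluxes and on every scale.

\medskip
\textit{Hierarchical fractal Weyl laws:}
The pure cells of $A_j$ carry $W_j$ states. The precise form of Eq.~\eqref{eq:main}, valid for all $t$, $d$, and $\Gamma>0$, is
\begin{equation}\label{eq:law}
-\eta_j\le\frac{\cN_j(\Gamma)}{W_j}-\xi_j(\Gamma)\le\eta_j+2\kappa_j+\kappa_j^2+\sqrt{\frac{\kappa_j}{(1-Q_j)t}},
\end{equation}
where
\begin{equation}
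\eta_j^2=\frac{28\,\cE}{(1-Q_j)W_j}=\frac{28(1+\kappa_j)^2}{1-Q_j}\,\frac{\Nbc}{\Nbc_j}\,\frac{\ln(Dd+1)}{d}.
\end{equation}
The slope bound on $R$ also gives $\cN_j\le d\Nbc_j=(1+\kappa_j)^2W_j$.

The ratio $\Nbc/\Nbc_j$ is bounded independently of $h$. This follows from $S_j(t)\ge S_j(t+m)\ge(Q^m)_{ji}S_i(t)$, with $m$ the distance of the two regions in the tree. A single large $d$ therefore makes $\eta_j$ small wherever $\kappa_j\le1$. In the fractal range $(1-Q_j)t\gtrsim1$, the remaining error is small as soon as the classical deviation $\kappa_j$ is small.

The proof has four steps. First, let the gains depend only on the region. A vertex has a word $w$ of $2t$ letters. It has $DQ_{w_{\text{last}},i}$ outgoing cells with word $wi$ and $DQ_{w_{\text{first}},i}$ incoming cells with word $iw$. Averaging a flow over the cells with equal word therefore gives a flow. By the convexity of $K$, this does not lower the functional. So we may take a maximizer that depends only on the word. With $\nu=\mu x$, the flow condition reads
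\begin{equation}\label{eq:flow}
\sum_i\nu(wi)=\sum_i\nu(iw).
\end{equation}

Second, consider the occupation $x$ of the pure cells of $A_j$. It enters Eq.~\eqref{eq:flow} only for $w=j^{2t}$, and there equally on both sides. It can thus be varied freely, whatever the flow does elsewhere. Let $y$ be the mean occupation of the other cells leaving the vertices with this word. Put $\bar x=Q_jx+(1-Q_j)y$, and let $\Gamma'$ be the gain in $A_j$. The $x$-dependent part of the functional is a positive multiple of $Q_j[\Gamma'x+H(x)]-H(\bar x)$, whose derivative is
\[
Q_j\ln\frac{e^{\Gamma'}(1-x)\,\bar x}{x\,(1-\bar x)}.
\]
This increases with $y$, and for $y=0$ it is positive on $0<x<\xi_j(\Gamma')$. Hence $x\ge\xi_j(\Gamma')$.

For $\Gamma'>0$ and $y<1$, the derivative tends to $-\infty$ as $x\to1$. So either $x=0$ or the derivative vanishes. With $a=(e^{\gamma_j}-1)/(e^{\Gamma'}-1)$, the latter condition is
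\[
x(x-1+a)=y\big[a+(e^{\gamma_j}-1)(1-x)\big].
\]
The left side is at least $\max(a,1)(x-\xi_j)^2$, and the right side is at most $\max(a,1)\,y/Q_j$. Thus
\begin{equation}\label{eq:loop}
\xi_j(\Gamma')\le x\le\xi_j(\Gamma')+\sqrt{y/Q_j},
\end{equation}
where the upper bound is trivial if $x=0$ or $y=1$.

Third, we bound $y$. For $0\le m<2t$, let $\nu_m$ be the sum of $\nu$ over the words that begin with exactly $2t-m$ letters $j$. Then $\nu_0=A_jQ_j^{2t-1}(1-Q_j)y$. Every successor of a word counted in $\nu_m$ is counted in $\nu_{m+1}$, so Eq.~\eqref{eq:flow} gives $\nu_0\le\nu_1\le\cdots$. Since $x\le1$, and $x=0$ off the saddle,
\[
\nu_m\le A_jQ_j^{2t-m-1}\sum_{i\ne j}Q_{ji}S_i(m).
\]
It follows that $(1-Q_j)y\le Q_j^{-m}\sum_{i\neq j}Q_{ji}S_i(m)$. Decomposing $S_j(t)$ by the time of the first exit from $A_j$, we obtain
\begin{equation}\label{eq:y}
\kappa_j=\sum_{m=0}^{t-1}Q_j^{-m-1}\sum_{i\ne j}Q_{ji}S_i(m)\ge t(1-Q_j)\,\frac{y}{Q_j}.
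\end{equation}

Fourth, insert Eqs.~\eqref{eq:loop} and \eqref{eq:y} into Eq.~\eqref{eq:sandwich}, with $\Gamma'=\Gamma\pm s$. By Eq.~\eqref{eq:box}, the other saddle cells of $A_j$ contribute between $0$ and $(2\kappa_j+\kappa_j^2)W_j$. The function $\xi_j$ has Lipschitz constant $1/(1-Q_j)$. The remaining error, $sW_j/(1-Q_j)+7\cE/s$, has minimum $\eta_jW_j$. This proves Eq.~\eqref{eq:law}.

Shifting the gain in all regions at once shows that the total number $\av{\cN}$ obeys the sum of these bounds. It is thus the superposition $\sum_jW_j\xi_j$. A simpler version holds even with one state per cell. In Eq.~\eqref{eq:lower}, fill the pure cells of any set of regions, and use $F\le\Gamma\cN$. For every $d\ge1$ this yields
\begin{equation}
\sum_jW_j\Big[1-\frac{H(Q_j)}{Q_j\Gamma}\Big]_+\le\av{\cN(\Gamma)}\le\sum_jW_j(1+\kappa_j)^2 .
\end{equation}
For small exit rates and small $\kappa_j$, the two sides agree to leading order at any fixed cutoff.

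\medskip
\textit{Weakly coupled chain:}
As an example, take a chain of fixed length with $A_j\propto\omega^j$. Let the flux between $A_j$ and its outer neighbor be $\Phi_j=\omega^{j+1}A_j$. Here $1/\omega$ is an integer and $D$ is a sufficiently high power of it. For small $\omega$ we have $\gamma_j\simeq\omega^{j+1}$ and $r_j=O(\omega^2)$, so Eq.~\eqref{eq:kappa} gives $\kappa_j=O(\omega+\omega^2e^{\gamma_jt})$. For large $d$, Eq.~\eqref{eq:main} therefore holds for $\omega^4\ll(dh)^{1-\delta_j/2}\le1/2$.

Now let $\omega\to0$, with $\gamma_jt$ and $\Gamma/\gamma_j$ tending to finite positive limits, and with $d$ so large that $\eta_j\to0$. Choose $\tau=\lfloor\sqrt\omega/\gamma_j\rfloor$ in Eq.~\eqref{eq:loc}. A point outside $A_j$ that survives $\tau$ steps lies deeper, or crosses into $A_j$, or stays in the outer regions throughout. The first two sets have areas $O(\omega A_j)$ and at most $\tau\Phi_j=O(\sqrt\omega A_j)$. The third has an area, relative to $A_0$, that is exponentially small in $\gamma_{j-1}\tau\simeq\omega^{-1/2}$. Hence the last term of Eq.~\eqref{eq:loc} is $o(W_j)$.

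That term also bounds the number of saddle states outside $A_j$. So $\cN=O(W_j)$, and the slope bound on $R$ gives $\av{\cN}=\cN_j+o(W_j)$. As $\Gamma\tau\to0$, the whole right side of Eq.~\eqref{eq:loc} is $o(W_j)$. On average, $W_j[\xi_j(\Gamma)+o(1)]$ orthonormalized resonance states thus have decay rate below $\Gamma$ and intensity $1-o(1)$ in $A_j$, although $\Phi_j\gg h$.

\medskip
\textit{Infinite hierarchy:}
To reach $h\to0$ in a fixed system, we adapt the hierarchical model of Ref.~\cite{KMBK}, using baker maps and infinitely many barriers. Fix integers $\varphi>\alpha\ge1$ and set
\[
\beta=\frac{\alpha}{\varphi-\alpha},\qquad \ell_j=(\varphi-\alpha)j+1,\qquad T_j=3^{\ell_j}.
\]
Region $A_j$, $j\ge0$, is a rectangle of height one and width $3^{-\alpha j}=(T_j/3)^{-\beta}$. It carries a baker map with $D=3$, which shifts the ternary digits of the relative horizontal position. Its outer turnstile is the vertical strip in which these digits begin with the pattern $0^{\ell_j-1}1$. Its inner turnstile belongs to the pattern $0^{\ell_j+\varphi-1}2$. After each baker step, the inner turnstile of $A_{j-1}$ and the outer one of $A_j$ are exchanged by a translation. Both have area $\Phi_j=3^{-\varphi j-1}$. The outer turnstile of $A_0$ is the opening.

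Fix $d\ge1$, and let $\varepsilon=3^{-t}$ and $h=\varepsilon^2/d$. Let $b$ be the largest index with $\Phi_b\ge\sqrt\varepsilon$. The columns of the regions $j<b$ are mapped onto rows, and we quantize them as before. The deeper regions have area $O(\varepsilon^{\alpha/(2\varphi)})$. On their states $U$ may be completed to a unitary in any fixed way. Finally, each row of $U$ is multiplied by an independent uniform phase. We prove that there are constants $c,C>0$ such that, almost surely for all large $t$,
\begin{equation}\label{eq:infinite}
c\,h^{-1}t^{-\beta}\le\cN(t^{-1}\ln t)\le\cN(\infty)\le C\,h^{-1}t^{-\beta}.
\end{equation}
Since $t\asymp\ln h^{-1}$, this gives Eq.~\eqref{eq:log} for every fixed cutoff. It also shows that a finite fraction of all nonzero resonances have decay rates tending to zero.

We first determine the area $S(\tau)$ of the points that avoid the opening up to time $\tau$. Only the last digit of a pattern is nonzero, so two occurrences of patterns never overlap. After each crossing, the orbit therefore waits for the next occurrence in a sequence of fresh uniform digits. Which pattern comes first is independent of where it starts, and the odds for the inner one are $\rho=3^{-\varphi}$ to one. The mean waiting time for the outer pattern is $T_j$. By Markov's inequality on successive blocks of digits, the duration of a visit has an exponential tail on the scale $T_j$.

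The visited regions thus form a random walk with a drift towards the opening, as in Ref.~\cite{HCM}. Start the closed map uniformly in the opening. The walk reaches $A_j$ before returning with probability at most $\rho^j\asymp T_j^{-\beta-1}$. If it does, its number of visits has a geometric tail, uniformly in $j$. The total time $\theta_j$ spent in $A_j$ therefore obeys $\av{\theta_j^m}\le C_m\rho^jT_j^m$. Take $m>\beta+1$, and $J$ with $T_J\asymp\tau$. By the inequalities of Markov and Minkowski, the return time exceeds $\tau$ with probability at most
\[
\rho^J+\tau^{-m}\Big(\sum_{j<J}\av{\theta_j^m}^{1/m}\Big)^m=O(\tau^{-\beta-1}).
\]
Almost every orbit reaches the opening. By Kac's tower decomposition, $S(\tau)$ is $\Phi_0$ times the sum of these tail probabilities over the times above $\tau$. Conversely, a union bound gives $S(\tau)\ge A_j[1-2(\tau+1)/T_j]$ for every $j$. Hence
\begin{equation}\label{eq:survival}
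S(\tau)\asymp\tau^{-\beta}.
\end{equation}

For the upper bound in Eq.~\eqref{eq:infinite}, let $\tau=\lfloor t/2\rfloor$. During $\tau$ steps, the image of a cell lies over a triadic interval of length at most $\sqrt\varepsilon$, as long as it stays in the regions $j<b$. No turnstile of these regions cuts such an interval. The states of the cell stay over the same interval, because every cell is mapped into the row of its classical image. Hence $U_{\text{open}}^\tau$ annihilates each cell that reaches the opening by time $\tau$ without entering a region $j\ge b$. The number of nonzero eigenvalues is at most the rank of $U_{\text{open}}^\tau$, so
\[
\cN(\infty)\le h^{-1}\big[S(\tau)+O(\tau\varepsilon^{\alpha/(2\varphi)})\big].
\]
Equation~\eqref{eq:survival} gives the claim for every realization.

For the lower bound, put $\Gamma=t^{-1}\ln t$ and let $J$ be the smallest index with $T_J\ge25t$. For large $t$ we have $J<b$, $A_J\asymp t^{-\beta}$, and $\ell_J+\varphi\le2\ln t$. Label each cell of $A_J$ by its $2t-\alpha J$ past and future digits. A cyclic shift of the label is an allowed transition of the baker map. Let $\Omega$ be the set of cells whose label, read cyclically, contains neither pattern. These cells form closed cycles that avoid both turnstiles, so filling them gives a flow.

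At a given position, a pattern starts in a fraction $g\le2/(25t)$ of all labels. Hence $|\Omega|\ge(1-2tg)A_J/\varepsilon^2$. The labels of the outgoing cells of a vertex differ only in their last digit. The vertex can thus be partly filled only if, in one of these labels, a cyclic occurrence of a pattern covers that digit. There are at most $(\ell_J+\varphi)gA_J/\varepsilon^2$ such vertices.

Condition on the $\sigma_v$. The determinant $\Delta$ is affine in each row phase, and $\av{\ln|a+a'e^{i\theta}|}_\theta=\ln\max(|a|,|a'|)$. Applying this to one phase after another bounds the mean logarithm from below by that of any coefficient, which is Mahler's argument~\cite{Mahler}. The coefficient belonging to $\Omega$ gives
\begin{equation}\label{eq:Mahler}
\av{F(\Gamma)}_{\text{phases}}\ge\Gamma d|\Omega|+\sum_v\ln|\det\sigma_v[\Omega]|^2,
\end{equation}
where $\sigma_v[\Omega]$ is the submatrix on the filled cells. Full and empty vertices contribute zero. By Eq.~\eqref{eq:L}, each other vertex contributes at least $-3d\ln2$ on average. The right side therefore has mean at least
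\[
\frac{\Gamma A_J}{h}\Big(1-\frac4{25}-\frac{12\ln2}{25}\Big)\ge\frac{\Gamma A_J}{2h}.
\]

The sum in Eq.~\eqref{eq:Mahler} has independent terms, so its variance is $O(h^{-1})$. In a single phase, $\ln|a+a'e^{i\theta}|^2$ has variance at most $\pi^2/3$. By the Efron--Stein inequality, $\ln|\Delta|^2$ has conditional variance $O(h^{-1})$. The same holds for $F$, which is its average over a global phase. Chebyshev's inequality now gives $\cN(\Gamma)\ge F/\Gamma\ge A_J/(4h)$, except with probability $O(h\,t^{2\beta+2})$. These probabilities are summable in $t$, and the Borel--Cantelli lemma completes the proof of Eq.~\eqref{eq:infinite}.

For $d=1$ the proof also applies if every $\sigma_v$ is the $3\times3$ Fourier matrix, whose proper minors all have squared modulus $1/3$. Equation~\eqref{eq:log} therefore holds as well for a Walsh-type quantization~\cite{NZ} with one random phase per Planck cell.

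These results concern piecewise linear maps with random quantizations. They do not cover the standard map, and the intensity statement concerns orthonormalized states rather than individual eigenvectors. It remains to determine the prefactor in Eq.~\eqref{eq:log}, and to decide whether the same logarithm governs smooth maps, where the local stretching rate also varies along the hierarchy.

\end{document}
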